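\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{applemma}{Lemma}
\renewcommand{\theapplemma}{B\arabic{applemma}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\textbf{Inference with Sign Restrictions without Invertibility, Stationarity, or a Known Lag Length}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Inference in sign-restricted structural VARs assumes that the shocks can be recovered from current and past data and that a short autoregression describes those data. This paper determines what can be learned without these assumptions. Let $\tau$ be a lower bound on the $R^2$ of the shock on the current observation and $p$ lags. The sharp identified set of impulse responses is described by this bound and one matrix inequality. It is the usual set at $\tau=1$ and widens like $\sqrt{1-\tau}$. I construct a confidence set that is valid in finite samples when the shocks of interest are Gaussian, whatever the other shocks, the roots, the lag length, and the number of restrictions. At every non-explosive Gaussian VAR it approaches the identified set at the parametric rate, up to a logarithm. Assuming invertibility does not improve its limiting bounds unless the lag length is also restricted. In a sample of size $T$, invertibility has its full identifying power with $o(T/\log T)$ lags and none with $T+O(\log T)$ lags. In the latter case sign restrictions alone cannot determine any sign that they do not logically imply. (JEL: C1, C32)
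\end{abstract}

\noindent KEY WORDS: Frequentist Inference, Invertibility, Set-Identified Models, Sign Restrictions, Structural VARs, Unit Roots.

\section{Introduction}

Sign restrictions were introduced by Faust (1998), Canova and De Nicol\'o (2002), and Uhlig (2005) to identify macroeconomic shocks with as few assumptions as possible. Granziera, Moon, and Schorfheide (2018), henceforth GMS, showed how to attach frequentist confidence bands to the resulting set-identified impulse responses. Their analysis takes the vector autoregression (VAR) itself as given. The lag order is known, and the shocks are invertible, meaning that they are linear functions of current and past observables. GMS also need stable roots and a rank condition that limits the number of restrictions, and they leave unit roots and cointegration open.

Economic theory supports the signs much better than it supports these auxiliary assumptions. If there are more shocks than observed series, some shocks are not invertible. Foresight about policy can have the same effect. A researcher who uses sign restrictions in order to be agnostic therefore needs to know how much of the conclusion comes from the restrictions and how much from the VAR.

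This paper answers that question. It replaces the VAR by one number, a lower bound $\tau\in[0,1]$ on the $R^2$ of the shock on the current observation and $p$ lags. The GMS model has $\tau=1$, and $\tau=0$ imposes nothing. There are three contributions.

First, I derive the sharp identified set for every $\tau$ and any number of restricted shocks. Apart from the bound on the $R^2$, the data impose one condition: the shocks cannot explain more than all of the forecast error variance of any linear combination of future observations. Near invertibility the set widens like $\sqrt{1-\tau}$, with an explicit constant.

Second, I construct a confidence set that does not require the data to follow a VAR. If the shocks of interest are Gaussian and independent of the rest of the economy, it has the stated coverage in every sample. The rest of the economy is an arbitrary stochastic process. A variant is asymptotically valid for martingale difference shocks. If the data do follow a Gaussian VAR, the set approaches the identified set at rate $T^{-1/2}$ with stable roots and $(\log T/T)^{1/2}$ with unit roots of any order. At $\tau=1$ this covers the GMS problem with unit roots, cointegration, and any number of restrictions.

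Third, I show that these limiting bounds cannot be improved by a procedure that assumes invertibility but leaves the lag length free. Any response path in the interior of the identified set with a full-rank impact is the exact path of an invertible, well-conditioned VAR that the sample cannot tell apart from the true process. This holds when fewer shocks than variables are restricted, and up to scale in general. That VAR has $T+O(\log T)$ lags. With $o(T/\log T)$ lags, in contrast, the confidence set still converges to the usual identified set. The identifying assumption in a structural VAR is thus that a \emph{limited} number of lags reveals the shock.

Frequentist and prior-robust inference under sign restrictions has been developed further by Gafarov, Meier, and Montiel Olea (2018, 2025) and Giacomini and Kitagawa (2021). Montiel Olea and Plagborg-M{\o}ller (2021), Gafarov, Karamysheva, Polbin, and Skrobotov (2024), and Xu (2026) give asymptotic inference on reduced-form responses that is robust to persistence. Xu allows infinitely many lags under conditions on their coefficients. These papers maintain an autoregressive model, and their structural interpretation rests on invertibility.

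The closest work on identification is Plagborg-M{\o}ller and Wolf (2022), who obtain sharp bounds without invertibility when an external instrument is available. Lippi and Reichlin (1994) describe non-invertible representations by dynamic rotations, and Plagborg-M{\o}ller (2019) treats them with Bayesian methods. The $R^2$ as a degree of invertibility is due to Sims and Zha (2006). Forni, Gambetti, and Sala (2019) and Wolf (2020) argue that VARs work well when it is close to one. The impossibility result is of the type of Bahadur and Savage (1956). In time series such results are known for long-run quantities (Faust and Leeper, 1997; Faust, 1999; P\"otscher, 2002). The result here concerns responses at short horizons, and it identifies the limit that can be attained.

Several tools are classical. The matrix inequality is the condition in the Carath\'eodory--Fej\'er--Schur interpolation theorem (Foias and Frazho, 1990), which I reprove by the standard isometry argument (Agler and McCarthy, 2002). That tall transfer functions generically have no zeros was emphasized by Anderson and Deistler (2008). The martingale bounds follow Lai and Wei (1982), de la Pe\~na, Lai, and Shao (2009), and Abbasi-Yadkori, P\'al, and Szepesv\'ari (2011).

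Section~\ref{s_setup} describes the model and gives an example. Section~\ref{s_impl} constructs the confidence set. Section~\ref{s_theory} contains the formal results. Section~\ref{s_ext} treats non-Gaussian shocks, and Section~\ref{s_concl} concludes. Proofs are in the Appendix.

The following notation is used. $\|\cdot\|$ is the Euclidean or operator norm, $\preceq$ and $\prec$ are the semidefinite orders, and $*$ is the conjugate transpose. $M_{tr}$ is the lower triangular Cholesky factor of $M$, and $M^+$ is the Moore--Penrose inverse. Spectral densities are scaled so that standard white noise has density $I$. For matrices $B_0,\ldots,B_H$, or a power series $B(z)$ with these leading coefficients, $\cT(B)$ is the block lower triangular Toeplitz matrix with $(h,j)$ block $B_{h-j}$, $0\le j\le h\le H$. Note that $\cT(BB^\dagger)=\cT(B)\cT(B^\dagger)$ for any two conformable series. The letter $c$ denotes a positive constant that may change from line to line.

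\section{General Setup and Illustrative Example}\label{s_setup}

We observe $n\times1$ vectors $y_{1-p},\ldots,y_{T+H}$, where $p\ge1$ and $H\ge0$ are chosen by the researcher. There are $k\le n$ unobserved shocks of interest, $\eps_t$. The parameter is the path $\Theta=(\Theta_0,\ldots,\Theta_H)$ of $n\times k$ impulse responses.

\subsection{Shocks and Sign Restrictions}

The first assumption defines a shock and its responses.

\begin{assumption}\label{a_mds}
The variables $y_t$ and $\eps_t$ are square integrable and adapted to a filtration $(\cG_t)_{t\ge0}$, and $y_{1-p},\ldots,y_0$ are $\cG_0$-measurable. For $t\ge1$ and $0\le h\le H$,
\[
\E[\eps_t|\cG_{t-1}]=0,\qquad \E[\eps_t\eps_t'|\cG_{t-1}]=I_k,\qquad \E[y_{t+h}\eps_t'|\cG_{t-1}]=\Theta_h .
\]
\end{assumption}

Finite-sample coverage is proved under the following assumption instead.

\begin{assumption}\label{a_gauss}
$y_t=\sum_{h=0}^{t-1}\Theta_h\eps_{t-h}+w_t$, where the sum is empty for $t\le0$. The shocks $\eps_t$, $t\ge1$, are iid $N(0,I_k)$ and independent of the process $(w_t)$.
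\end{assumption}

Neither $w_t$ nor the responses beyond horizon $H$ are restricted. The process $w_t$ may contain any number of other shocks, trends, breaks, and measurement errors. If it is square integrable, Assumption~\ref{a_mds} holds with $\cG_t=\sigma(w,\eps_1,\ldots,\eps_t)$.

The identifying restrictions are written $\Theta\in\cR$, where $\cR$ is a closed set that is invariant under multiplication by nonnegative scalars. This covers sign, zero, ranking, and elasticity restrictions on the responses up to horizon $H$, in any number.

Let $\hat\eps_t$ be the fitted value from the infeasible least squares regression of $\eps_t$ on $y_t,\ldots,y_{t-p}$ over $t=1,\ldots,T$. The researcher's belief about invertibility is the event
\[
\cE_\tau=\Big\{\textstyle\sum_{t=1}^T\hat\eps_t\hat\eps_t'\succeq\tau\sum_{t=1}^T\eps_t\eps_t'\Big\}.
\]
For one shock it says that the realized $R^2$ is at least $\tau$. The event $\cE_0$ is certain. So is $\cE_1$ in a structural VAR with at most $p$ lags. If $(y_t,\eps_t)$ is stationary and ergodic and the population $R^2$ exceeds $\tau$, then $\PP(\cE_\tau)\to1$.

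\subsection{The Identified Set}

I describe the identified set, and measure the precision of confidence sets, when the data happen to follow a Gaussian reduced-form VAR:
\begin{equation}\label{e_var}
A(L)y_t=\Sigma_{tr}e_t,\qquad A(z)=I-A_1z-\ldots-A_pz^p,\qquad e_t\sim iid\;N(0,I_n).
\end{equation}
Here $\Sigma\succ0$, and the initial values are square integrable and independent of $(e_t)_{t\ge1}$. Equation~(\ref{e_var}) says nothing about how $e_t$ is related to $\eps_t$. Define the power series $C(z)=A(z)^{-1}\Sigma_{tr}$. Then $\Omega=\cT(C)\cT(C)'$ is the covariance matrix of the errors in forecasting $y_t,\ldots,y_{t+H}$ at date $t-1$. To each path $\Theta$ associate $\beta=(\beta_0,\ldots,\beta_H)$ through $\cT(\beta)=\cT(C)^{-1}\cT(\Theta)$. These are the responses of $e_t$. Let
\begin{align}
F_\tau&=\big\{\Theta \;\big|\; \cT(\Theta)\cT(\Theta)'\preceq\Omega,\ \ \Theta_0'\Sigma^{-1}\Theta_0\succeq\tau I_k\big\}\label{e_F}\\
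&=\big\{\Theta \;\big|\; \|\cT(\beta)\|\le1,\ \ \beta_0'\beta_0\succeq\tau I_k\big\}.\nonumber
\end{align}
For $\tau<0$ this is $F_0$. Theorem~\ref{t_id} shows that $\cR\cap F_\tau$ is the sharp identified set.

At $\tau=1$ the two conditions force $\beta_0'\beta_0=I_k$ and $\beta_1=\ldots=\beta_H=0$. Hence $F_1$ consists of the paths $\Theta_h=C_hQ$ with $Q'Q=I_k$, and $\cR\cap F_1$ is the set studied by GMS. The set $F_0$ is convex, and with linear restrictions its bounds are values of semidefinite programs for every $k$. For $k=1$, the set $F_\tau$ is the union over unit vectors $q$ of the convex sets $F_0\cap\{q'\beta_0\ge\sqrt\tau\}$.

\subsection{A Bivariate VAR(1)}

Let $n=2$, $k=H=1$, and $y_t=ay_{t-1}+e_t$ with a scalar $a>0$. Both variables are restricted to rise on impact. The object of interest is the response $\theta$ of $(y_{1,t}+y_{2,t})/\sqrt2$ after one period. Here $\beta_0=\Theta_0$ and $\beta_1=\Theta_1-a\Theta_0$. Write $\beta_0=\sqrt R\,q$ with $\|q\|=1$. For $R<1$ the condition $\|\cT(\beta)\|\le1$ reads
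\[
\frac{\|(I-qq')\beta_1\|^2}{1-R}+\frac{(q'\beta_1)^2}{(1-R)^2}\le1 .
\]
Minimizing over $\beta_1$, $q\ge0$, and $R\ge\tau$ gives the sharp lower bound
\[
\theta\ \ge\ a\sqrt{\tau/2}-\sqrt{(1-\tau)(1-\tau/2)} .
\]
The structural VAR concludes that $\theta$ is positive. That conclusion survives if and only if $a^2\tau>(1-\tau)(2-\tau)$. The threshold for $\tau$ is about $0.82$ if $a=0.5$ and about $0.63$ if $a=0.9$.

\section{Implementation}\label{s_impl}

The confidence set asks whether some shock series could have plausible sample moments with the data. Stack
\[
X_t=(y_{t-1}',\ldots,y_{t-p}')',\quad Y_t=(y_t',\ldots,y_{t+H}')',\quad W_t=(X_t',Y_t')',\quad E_t=(\eps_t',\ldots,\eps_{t+H}')'.
\]
The dimension of $E_t$ is $K=k(H+1)$. The only statistic is $\hat Q=T^{-1}\sum_{t=1}^TW_tW_t'$. The moments
\begin{equation}\label{e_GS}
G=\frac1T\sum_{t=1}^TW_tE_t',\qquad S=\frac1T\sum_{t=1}^TE_tE_t'
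\end{equation}
are not observed and are treated as nuisance parameters. Under Assumption~\ref{a_gauss} the law of $\|S-I\|$ is known. Let $s$ be its $1-\alpha/2$ quantile, which is $O(T^{-1/2})$.

For a candidate $\Theta$ and candidate matrices $G$ and $S$, define
\[
J=\begin{bmatrix}0_{np\times K}\\ \cT(\Theta)\end{bmatrix},\quad V=I+JJ',\quad N=G-JS,\quad Q_Z=\hat Q-GJ'-JG'+JSJ'.
\]
Let $\hat Q_0$, $G_0$, and $S_0$ be the upper left blocks of $\hat Q$, $G$, and $S$ that correspond to $(X_t,y_t)$ and $\eps_t$. Consider three conditions:
\begin{gather}
\begin{bmatrix}\hat Q&G\\G'&S\end{bmatrix}\succeq0,\qquad \|S-I\|\le s,\tag{C1}\\
T\,\tr\big[N'(V+Q_Z)^{-1}N\big]\le K\big\{\log\det(I+V^{-1}Q_Z)+2\log(2/\alpha)\big\},\tag{C2}\\
G_0'\hat Q_0^+G_0\succeq\tau S_0.\tag{C3}
\end{gather}
Condition (C1) says that the candidates are second moments and that the shocks look like white noise. Condition (C2) says that the shocks look unpredictable. Condition (C3) is the bound on the $R^2$. The confidence set is
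\[
CS(\tau)=\big\{\Theta\in\cR\;\big|\;\text{(C1)--(C3) hold for some }G,S\big\}.
\]
Bands for individual responses are its projections. The units of $y_t$ must be fixed in advance.

The following lemma gives a convex consequence of (C2).

\begin{lemma}\label{l_convex}
Let $\rho^2=(K/T)\{\log\det(4I+2\hat Q)+2\log(2/\alpha)\}$ and $\delta=3s+9\rho$. If $s+2\rho\le1/2$, then (C1) and (C2) imply
\begin{equation}\label{e_convex}
(G-J)(G-J)'\preceq\delta^2(I+\hat Q).
\end{equation}
\end{lemma}

When the lemma applies, replacing (C2) by (\ref{e_convex}) gives a larger set with the same rates of convergence. For $\tau=0$ and linear restrictions, each of its bounds is a semidefinite program.

\section{Finite and Large Sample Analysis}\label{s_theory}

\subsection{Identification}

\begin{theorem}\label{t_id}
Suppose that $y_t$ follows (\ref{e_var}), with arbitrary roots.
(i) Under Assumption~\ref{a_mds}, $\Theta\in F_0$, and the linear projection of $\eps_t$ on current and past observations has covariance matrix $\Theta_0'\Sigma^{-1}\Theta_0$.
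(ii) Every $\Theta\in F_0$ is the response path in a model that generates (\ref{e_var}) and satisfies Assumptions~\ref{a_mds} and~\ref{a_gauss}. The model can be chosen with exactly $n$ Gaussian shocks.
\end{theorem}

Thus knowing that there are as many shocks as variables does not shrink the set. The next theorem shows how the set opens up as $\tau$ falls below one.

\begin{theorem}\label{t_sqrt}
Let $k=1$, $\tau\in[1/2,1]$, and $\|q\|=1$. Let $F_\tau(q)$ be the part of $F_\tau$ on which $\beta_0/\|\beta_0\|=q$. Its Hausdorff distance from
\[
\Big\{\Theta\;\Big|\;\beta_0=q,\ \ q'\beta_j=0\text{ for }j\ge1,\ \ \textstyle\sum_{j=1}^H\|\beta_j\|^2\le1-\tau\Big\}
\]
is at most $c(1-\tau)$, where $c$ depends only on $H$ and $\|\cT(C)\|$. Hence, for $a\in\mathbb R^n$ and $h\le H$,
\[
\max_{\Theta\in F_\tau(q)}|a'\Theta_h-a'C_hq|=\sqrt{1-\tau}\,\Big(\sum_{j=0}^{h-1}\|(I-qq')C_j'a\|^2\Big)^{1/2}+O(1-\tau).
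\]
\end{theorem}

The sum is the part of the $h$-step forecast error variance of $a'y_t$ that the structural VAR assigns to the \emph{other} shocks. Near invertibility is therefore least reassuring when the shock of interest explains little of the variance.

\subsection{Limits to Inference}

A \emph{regular SVAR with bound $\bar c$} is a stationary Gaussian VAR of finite order that has two properties. Its one-step forecast errors are a nonsingular linear transformation of $n$ iid standard normal shocks, of which $\eps_t$ are the first $k$. Its spectral density has eigenvalues in $[1/\bar c,\bar c]$. All shocks in such a model are invertible.

\begin{theorem}\label{t_echo}
Let (\ref{e_var}) be stable and stationary. Suppose that $\Theta_0$ has rank $k$ and that one of the following holds:
\begin{itemize}
\item[(a)] $k<n$ and $\cT(\Theta)\cT(\Theta)'\prec\Omega$;
\item[(b)] $\Theta=\eta\Theta^\circ$, where $\Theta^\circ$ is any given path and $\eta>0$ is below a threshold that depends on $\Theta^\circ$ and on (\ref{e_var}).
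\end{itemize}
Then there are a constant $\bar c$, a stationary Gaussian model $\PP$ with reduced form (\ref{e_var}) and responses $\Theta$, and, for all large $T$, a regular SVAR $\PP_T$ with bound $\bar c$, such that:
\begin{itemize}
\item[(i)] $\PP_T$ has at most $T+\bar c\log T$ lags;
\item[(ii)] its responses at horizons $0,\ldots,H$ are exactly $\Theta$;
\item[(iii)] the laws of $(y_t,\eps_t)_{1-p\le t\le T+H}$ under $\PP$ and $\PP_T$ are within $1/T$ in total variation.
\end{itemize}
\end{theorem}

The bound $\bar c$ does not depend on $T$, so the models $\PP_T$ do not approach a unit root or singularity in the spectrum. By (iii), even observing the shocks would not separate them from $\PP$.

Call a sequence of confidence sets $\widetilde{CS}$ \emph{honest at $\tau$} if, for every $\bar c$,
\[
\limsup_{T\to\infty}\ \sup\ \PP\big(\{\Theta\notin\widetilde{CS}\}\cap\cE_\tau\big)\le\alpha .
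\]
The supremum is over the regular SVARs with bound $\bar c$, at most $2T$ lags, and $\Theta\in\cR$. An honest procedure may thus assume normality, stationarity, and invertibility.

\begin{corollary}\label{c_honest}
Let $\widetilde{CS}$ be honest at $\tau$, and let the data follow the stable stationary VAR (\ref{e_var}). If $\Theta\in\cR$ satisfies the conditions of Theorem~\ref{t_echo} and $\Theta_0'\Sigma^{-1}\Theta_0\succ\tau I_k$, then $\liminf_T\PP(\Theta\in\widetilde{CS})\ge1-\alpha$.
\end{corollary}

Take $\tau=0$ and case (b). Every path that satisfies the restrictions and has a full-rank impact must be covered after rescaling, whatever the reduced form. So an honest set can exclude no sign, no ratio of responses, and no shape that such a path has. This applies to exactly identifying zero restrictions on the responses as well.

\subsection{Coverage and Convergence}

\begin{theorem}\label{t_cover}
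Suppose that Assumption~\ref{a_gauss} holds and $\Theta\in\cR$. For every $T$,
\[
\PP\big(\Theta\in CS(\tau)\text{ for every }\tau\in[0,1]\text{ such that }\cE_\tau\text{ occurs}\big)\ge1-\alpha .
\]
\end{theorem}

In particular, $CS(\tau)$ is honest. The event used in the proof does not involve $\cR$ or $\tau$. A researcher may therefore report results for many sets of correct restrictions and many values of $\tau$ without a further correction.

\begin{theorem}\label{t_rate}
Fix $n$, $k$, $H$, and $\alpha$, and suppose that $y_t$ follows (\ref{e_var}). Consider three cases:
\begin{itemize}
\item[(i)] $p$ and the parameters are fixed, $\det A(z)\ne0$ for $|z|\le1$, and $r_T=T^{-1/2}$;
\item[(ii)] $p$ and the parameters are fixed, $\det A(z)\ne0$ for $|z|<1$, and $r_T=(\log T/T)^{1/2}$;
\item[(iii)] the VAR is stationary and may change with $T$, its spectral density has eigenvalues in a fixed interval $[1/\bar c,\bar c]$, $p\log T=o(T)$, and $r_T=(p/T)^{1/2}$.
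\end{itemize}
In each case there are random variables $\Delta_T=O_p(r_T)$ such that, with probability tending to one,
\[
CS(\tau)\subset\cR\cap(1+\Delta_T)F_{\tau-3\Delta_T}\quad\text{for all }\tau\in[0,1],
\]
and every element of $CS(1)$ is within $\Delta_T$ of $F_1$.
\end{theorem}

Case (iii) shows that the lag order in Theorem~\ref{t_echo} is the right one up to a logarithm. If the true model is a regular SVAR with at most $p=o(T/\log T)$ lags, then $CS(1)$ is valid and rules out every path at a fixed distance from $F_1$.

The upper and lower results now meet. Let $\theta(\Theta)$ be a linear function, such as one response. Define
\[
\bar\theta(\tau)=\max\{\theta(\Theta)\mid\Theta\in\cR\cap F_\tau\},\qquad \hat\theta(\tau)=\sup\{\theta(\Theta)\mid\Theta\in CS(\tau)\},
\]
and let $\tau^*$ be the largest $\tau$ for which $\cR\cap F_\tau$ is nonempty. Lower bounds are handled by changing the sign of $\theta$.

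\begin{corollary}\label{c_frontier}
(i) In cases (i) and (ii) of Theorem~\ref{t_rate}, $\hat\theta(\tau)\le\bar\theta(\tau)+o_p(1)$ for every $\tau\in[0,\tau^*]$. The remainder is $O_p(r_T)$ for almost every such $\tau$ and for $\tau=0$. It is also $O_p(r_T)$ for $\tau=\tau^*=1$ if $k=1$ and $\cR$ is polyhedral.

(ii) Let $k<n$, and let (\ref{e_var}) be stable and stationary. For all but countably many $\tau\in[0,\tau^*)$, every $\widetilde{CS}$ that is honest at $\tau$ satisfies
\[
\liminf_{T\to\infty}\PP\Big(\sup_{\Theta\in\widetilde{CS}}\theta(\Theta)\ge\bar\theta(\tau)-\eta\Big)\ge1-\alpha\qquad\text{for all }\eta>0.
\]
\end{corollary}

So $\bar\theta(\tau)$ is the best limiting bound available to a researcher who assumes an invertible Gaussian VAR of unknown order. It is attained by a procedure that assumes no VAR. The last case of part (i) is the GMS model. It needs neither their rank condition nor an identified set with an interior point.

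\section{Extensions}\label{s_ext}

\noindent\textbf{Non-Gaussian and Dependent Shocks.} Normality and independence can be dropped at the cost of a slowly diverging factor. Let $a_T\to\infty$. Define $CS^*(\tau)$ by (C1), (\ref{e_convex}), and (C3), with
\[
s=\frac{a_T}{\sqrt T},\qquad \delta=\frac{a_T}{\sqrt T}\big(1+\log\det(I+\hat Q)\big).
\]

\begin{theorem}\label{t_mds}
Fix $n$, $k$, $p$, $H$, and $\mu<\infty$. Consider all models that satisfy Assumption~\ref{a_mds}, $\Theta\in\cR$, and, for all $t$,
\[
\E\|\eps_t\|^4\le\mu,\qquad \E\big\|Y_t-\E[Y_t|\cG_{t-1}]\big\|^4\le\mu .
\]
Uniformly over these models, with probability tending to one, $\Theta\in CS^*(\tau)$ for every $\tau$ such that $\cE_\tau$ occurs. Theorem~\ref{t_rate} holds for $CS^*$ with $r_T=a_T/\sqrt T$ in case (i) and $r_T=a_T\log T/\sqrt T$ in case (ii), provided $r_T\to0$.
\end{theorem}

The class contains the conditionally homoskedastic structural VARs of GMS with bounded coefficients and bounded fourth moments, whatever their roots.

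\medskip\noindent\textbf{A Trusted Reduced Form.} Some researchers accept (\ref{e_var}) and doubt only invertibility. Since $F_\tau$ is a known function of $(A,\Sigma)$, they can take the union of $\cR\cap F_\tau$ over any confidence region for the reduced form, as Gafarov, Meier, and Montiel Olea (2025) do for $\tau=1$. Then $\tau$ bounds the population $R^2$.

\section{Conclusion}\label{s_concl}

Sign restrictions identify signs and shapes only in combination with a belief about how well a limited number of lags reveals the shock. This paper gives the exact map from that belief to the identified set. It also gives a confidence set that attains the map without a model for the rest of the economy, and it shows that invertibility alone cannot deliver more. In applications one can report the smallest $\tau$ at which a conclusion survives.

Two questions remain open. The confidence set is simultaneous in all responses, and I have shown only that its limit is sharp and its rate is parametric up to a logarithm. Its constants are conservative, and it will be wide in short samples with long horizons. Also, the results do not say what invertibility delivers when the number of lags lies between $T/\log T$ and $T$.

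\section*{References}
\begin{description}\setlength{\itemsep}{0pt}\small
\item Abbasi-Yadkori, Y., D. P\'al, and C. Szepesv\'ari (2011): ``Improved Algorithms for Linear Stochastic Bandits,'' \emph{Advances in Neural Information Processing Systems}, 24.
\item Agler, J., and J. McCarthy (2002): \emph{Pick Interpolation and Hilbert Function Spaces}, American Mathematical Society.
\item Anderson, B., and M. Deistler (2008): ``Properties of Zero-Free Transfer Function Matrices,'' \emph{SICE Journal of Control, Measurement, and System Integration}, 1.
\item Bahadur, R., and L. Savage (1956): ``The Nonexistence of Certain Statistical Procedures in Nonparametric Problems,'' \emph{Annals of Mathematical Statistics}, 27.
\item Canova, F., and G. De Nicol\'o (2002): ``Monetary Disturbances Matter for Business Fluctuations in the G-7,'' \emph{Journal of Monetary Economics}, 49.
\item de la Pe\~na, V., T. Lai, and Q. Shao (2009): \emph{Self-Normalized Processes}, Springer.
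\item Faust, J. (1998): ``The Robustness of Identified VAR Conclusions about Money,'' \emph{Carnegie-Rochester Conference Series on Public Policy}, 49.
\item Faust, J. (1999): ``Conventional Confidence Intervals for Points on Spectrum Have Confidence Level Zero,'' \emph{Econometrica}, 67.
\item Faust, J., and E. Leeper (1997): ``When Do Long-Run Identifying Restrictions Give Reliable Results?'' \emph{Journal of Business and Economic Statistics}, 15.
\item Foias, C., and A. Frazho (1990): \emph{The Commutant Lifting Approach to Interpolation Problems}, Birkh\"auser.
\item Forni, M., L. Gambetti, and L. Sala (2019): ``Structural VARs and Noninvertible Macroeconomic Models,'' \emph{Journal of Applied Econometrics}, 34.
\item Gafarov, B., M. Karamysheva, A. Polbin, and A. Skrobotov (2024): ``Wild Inference for Wild SVARs with Application to Volatility-Based IV,'' arXiv:2407.03265.
\item Gafarov, B., M. Meier, and J. Montiel Olea (2018): ``Delta-Method Inference for a Class of Set-Identified SVARs,'' \emph{Journal of Econometrics}, 203.
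\item Gafarov, B., M. Meier, and J. Montiel Olea (2025): ``Projection Inference for Set-Identified SVARs,'' arXiv:2504.14106.
\item Giacomini, R., and T. Kitagawa (2021): ``Robust Bayesian Inference for Set-Identified Models,'' \emph{Econometrica}, 89.
\item Granziera, E., H. Moon, and F. Schorfheide (2018): ``Inference for VARs Identified with Sign Restrictions,'' \emph{Quantitative Economics}, 9; arXiv:1709.10196.
\item Hoffman, A. (1952): ``On Approximate Solutions of Systems of Linear Inequalities,'' \emph{Journal of Research of the National Bureau of Standards}, 49.
\item Lai, T., and C. Wei (1982): ``Least Squares Estimates in Stochastic Regression Models with Applications to Identification and Control of Dynamic Systems,'' \emph{Annals of Statistics}, 10.
\item Lippi, M., and L. Reichlin (1994): ``VAR Analysis, Nonfundamental Representations, Blaschke Matrices,'' \emph{Journal of Econometrics}, 63.
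\item Montiel Olea, J., and M. Plagborg-M{\o}ller (2021): ``Local Projection Inference Is Simpler and More Robust Than You Think,'' \emph{Econometrica}, 89.
\item Plagborg-M{\o}ller, M. (2019): ``Bayesian Inference on Structural Impulse Response Functions,'' \emph{Quantitative Economics}, 10.
\item Plagborg-M{\o}ller, M., and C. Wolf (2022): ``Instrumental Variable Identification of Dynamic Variance Decompositions,'' \emph{Journal of Political Economy}, 130.
\item P\"otscher, B. (2002): ``Lower Risk Bounds and Properties of Confidence Sets for Ill-Posed Estimation Problems,'' \emph{Econometrica}, 70.
\item Rudelson, M., and R. Vershynin (2013): ``Hanson--Wright Inequality and Sub-Gaussian Concentration,'' \emph{Electronic Communications in Probability}, 18.
\item Sims, C., and T. Zha (2006): ``Does Monetary Policy Generate Recessions?'' \emph{Macroeconomic Dynamics}, 10.
\item Uhlig, H. (2005): ``What Are the Effects of Monetary Policy on Output? Results from an Agnostic Identification Procedure,'' \emph{Journal of Monetary Economics}, 52.
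\item Wolf, C. (2020): ``SVAR (Mis)Identification and the Real Effects of Monetary Policy Shocks,'' \emph{American Economic Journal: Macroeconomics}, 12.
\item Xiao, H., and W. Wu (2012): ``Covariance Matrix Estimation for Stationary Time Series,'' \emph{Annals of Statistics}, 40.
\item Xu, K.-L. (2026): ``Local Projection Based Inference under General Conditions,'' manuscript, Indiana University.
\end{description}

\appendix
\section{Proofs of Main Results}

\subsection{Proof of Lemma~\ref{l_convex}}

By (C1), the matrices $\hat Q\pm(GJ'+JG')+JSJ'$ are both positive semidefinite. Since $s\le1/2$, this gives $0\preceq Q_Z\preceq2\hat Q+3JJ'$. Hence
\[
V+Q_Z\preceq I+2\hat Q+4JJ'\preceq4V+2\hat Q .
\]
Because $V\succeq I$,
\[
\det(I+V^{-1}Q_Z)\le\det(4I+2\hat Q^{1/2}V^{-1}\hat Q^{1/2})\le\det(4I+2\hat Q).
\]
So (C2) implies $NN'\preceq\rho^2(I+2\hat Q+4JJ')$.

Fix a vector $v$, and put $m^2=v'(I+\hat Q)v$ and $x=\|(G-J)'v\|$. From $G-J=J(S-I)+N$ we get $x\le(s+2\rho)\|J'v\|+\sqrt2\rho m$. By (C1), $GG'\preceq2\hat Q$, so $\|J'v\|\le\sqrt2m+x$. As $s+2\rho\le1/2$, it follows that $x\le2\sqrt2(s+3\rho)m\le\delta m$. $\Box$

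\subsection{Proof of Theorem~\ref{t_id}}

\textbf{Part (i).} Let $U$ be the error in forecasting $Y_1$ from the initial values. It has covariance matrix $\Omega$. The forecast is $\cG_0$-measurable, so Assumption~\ref{a_mds} gives $\E[UE_1']=\cT(\Theta)$ and $\E[E_1E_1']=I$. Hence $\Omega\succeq\cT(\Theta)\cT(\Theta)'$. Both $\eps_t$ and $e_t$ are orthogonal to past observations, and $\E[e_t\eps_t']=\Sigma_{tr}^{-1}\Theta_0=\beta_0$. The projection of $\eps_t$ is therefore $\beta_0'e_t$.

\textbf{Part (ii).} Pad each $\beta_h$ with $n-k$ zero columns, and let $O$ be the orthogonal matrix of Lemma~\ref{l_real}. Let $x_1$ and the $n\times1$ vectors $\zeta_1,\zeta_2,\ldots$ be independent standard normal vectors that are independent of the initial values. Define
\[
x_{t+1}=O_{11}x_t+O_{12}\zeta_t,\qquad e_t=O_{21}x_t+O_{22}\zeta_t .
\]
Since $O$ is orthogonal, induction shows that $e_1,\ldots,e_t,x_{t+1}$ are independent and standard normal. Generate $y_t$ from $e_t$ by (\ref{e_var}), and let $\eps_t$ be the first $k$ elements of $\zeta_t$. Then $y_t$ is linear in $x_1$, the initial values, and current and past $\zeta$'s, with time-invariant responses. So both assumptions hold. The responses of $e_t$ to $\eps_t$ at horizons up to $H$ are $\beta$, and those of $y_t$ are $\Theta$. $\Box$

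\subsection{Proof of Theorem~\ref{t_sqrt}}

It suffices to bound distances in terms of $\beta$.

Let $\Theta\in F_\tau(q)$ and $R=\|\beta_0\|^2\ge\tau$. The first column of $\cT(\beta)$ has norm at most one, so $\sum_{j\ge1}\|\beta_j\|^2\le1-R$. The matrix $I-\cT(\beta)'\cT(\beta)$ is positive semidefinite, with diagonal entries at most $1-R$. Its off-diagonal entries thus satisfy $|\sum_{i=0}^{H-j}\beta_{i+j}'\beta_i|\le1-R$ for $j\ge1$. By the Cauchy--Schwarz inequality the terms with $i\ge1$ contribute at most $1-R$. Hence $|q'\beta_j|\le2(1-R)/\sqrt R$. Also $\|\beta_0-q\|\le1-R$. Replacing $\beta_0$ by $q$ and $\beta_j$ by $(I-qq')\beta_j$ gives a point of the second set at distance at most $c(1-\tau)$.

Conversely, let $\psi(z)=\sum_{j=1}^H\psi_jz^j$ with $q'\psi_j=0$ and $\eta=\sum_j\|\psi_j\|^2\le1-\tau$. Define
\[
g(z)=\frac14\Big(\eta+2\sum_{j\ge1}z^j\sum_i\psi_{i+j}'\psi_i\Big),\qquad
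\beta(z)=\frac{(1-g(z))q+\psi(z)}{1+g(z)} .
\]
On the unit circle $\operatorname{Re}g=\|\psi\|^2/4$. So $\operatorname{Re}g\ge0$ on the closed disk, and $\beta$ is analytic there. Since $|1+g|^2=|1-g|^2+\|\psi\|^2$ on the circle, $\|\beta(z)\|=1$ there. Multiplication by $\beta$ is then an isometry on square summable power series. The matrix $\cT(\beta)$ is a compression of it, so $\|\cT(\beta)\|\le1$.

Moreover $\beta_0=q(4-\eta)/(4+\eta)$, so $1-\|\beta_0\|^2=\eta/(1+\eta/4)^2\le1-\tau$. Thus $\beta$ defines a point of $F_\tau(q)$. On the circle $\|\beta-q-\psi\|\le|g|(2+\|\psi\|)\le c\eta$, and this bounds the differences between the coefficients. The last claim follows from $\Theta_h=\sum_jC_{h-j}\beta_j$ and the Cauchy--Schwarz inequality. $\Box$

\subsection{Proof of Theorem~\ref{t_echo} and Corollary~\ref{c_honest}}

\textbf{Step 1: The two models.} Take $P(z)$ and $B=P^{-1}$ from Lemma~\ref{l_complete}. On the unit circle $PP^*-I\succ0$. By the matrix Fej\'er--Riesz theorem, $PP^*-I=\Phi\Phi^*$ there for a real $n\times n$ polynomial $\Phi$. Put $D=B\Phi$. It is analytic on the closed disk, and on the circle
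\begin{equation}\label{e_DD}
BB^*+DD^*=I .
\end{equation}
Since $B$ is invertible, $\gamma=\sup_{|z|\le1}\|D(z)\|<1$. Let $\zeta_t$ and $v_t$, $t\in\mathbb Z$, be independent iid $N(0,I_n)$ sequences, and let $\eps_t$ be the first $k$ elements of $\zeta_t$. For an integer $M>H$, define $y_t=C(L)e_t$, where
\[
\PP:\ \ e_t=B(L)\zeta_t+D(L)v_t,\qquad\qquad \PP_T:\ \ e_t=B(L)\zeta_t+D(L)e_{t-M}.
\]
Under $\PP$, equation (\ref{e_DD}) shows that $e_t$ is iid $N(0,I_n)$. So the reduced form is (\ref{e_var}), and the responses are $\Theta$. Under $\PP_T$ the extra shocks are replaced by an echo of the distant past.

\textbf{Step 2: $\PP_T$ is a regular SVAR.} Let $\Psi(z)=z^MD(z)$. Under $\PP_T$,
\[
\big(P(L)-L^M\Phi(L)\big)\Sigma_{tr}^{-1}A(L)\,y_t=\zeta_t .
\]
The operator is a polynomial of degree at most $M+c$. It is invertible on the closed disk because $P-z^M\Phi=P(I-\Psi)$. The transfer function of $y_t$ is $C(I-\Psi)^{-1}B=CB+O(z^M)$, which proves (ii). By (\ref{e_DD}), the spectral density of $e_t$ is
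\begin{equation}\label{e_echo}
(I-\Psi)^{-1}(I-\Psi\Psi^*)(I-\Psi^*)^{-1}=(I-\Psi)^{-1}+(I-\Psi^*)^{-1}-I .
\end{equation}
Its eigenvalues lie between $(1-\gamma)/(1+\gamma)$ and the reciprocal of that number. This gives a bound $\bar c$ that does not depend on $M$.

\textbf{Step 3: The models are close.} Since $(I-\Psi)^{-1}=I+O(z^M)$, the right side of (\ref{e_echo}) has the same Fourier coefficients as $I$ at all lags below $M$. The covariances between $e_t$ and $\zeta_{t-j}$ also agree in the two models for $j<M$. Hence $(e_t,\zeta_t)$ has the same law under $\PP$ and $\PP_T$ on any $M$ consecutive dates.

Take $M=T+H+p+m$. In both models $y_t$ differs from $\sum_{j<m}C_je_{t-j}$ by at most $c\lambda^m$ in $L^2$, for some $\lambda<1$. The two covariance matrices of $(y_t,\zeta_t)_{1-p\le t\le T+H}$ therefore differ by at most $cT\lambda^m$ in Frobenius norm. Under $\PP$ the joint spectral density of $(y_t,\zeta_t)$ is continuous and positive definite, because $I-BB^*\succ0$. So the covariance matrix under $\PP$ has eigenvalues bounded away from zero. When $T\lambda^m$ is small, the Kullback--Leibler divergence between the two Gaussian laws is then at most $c(T\lambda^m)^2$. Pinsker's inequality gives (iii) with $m=O(\log T)$, and (i) follows. $\Box$

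\medskip
For the corollary, the ergodic theorem and Theorem~\ref{t_id}(i) give $\PP(\cE_\tau)\to1$. Therefore
\[
\PP(\Theta\notin\widetilde{CS})\le\PP_T\big(\{\Theta\notin\widetilde{CS}\}\cap\cE_\tau\big)+o(1)\le\alpha+o(1).
\]
The left side depends only on the law of the data, which is (\ref{e_var}). $\Box$

\subsection{Proof of Theorem~\ref{t_cover}}

Evaluate the three conditions at the true $\Theta$ and at the matrices in (\ref{e_GS}). The matrix in (C1) is a Gram matrix, so (C1) holds with probability at least $1-\alpha/2$. Condition (C3) is the event $\cE_\tau$. It remains to show that (C2) holds with probability at least $1-\alpha/2$.

Let $\cG_t=\sigma(w,\eps_1,\ldots,\eps_t)$. By Assumption~\ref{a_gauss}, $Z_t=W_t-JE_t$ is $\cG_{t-1}$-measurable. Also $Q_Z=T^{-1}\sum_tZ_tZ_t'$ and $N=T^{-1}\sum_tZ_tE_t'$. The $i$'th element of $E_t$ is an element of $\eps_{t+j}$ for some $j\ge0$, so it is standard normal given $\cG_{t+j-1}$. Let $N_i$ be the $i$'th column of $N$. Successive conditioning gives, for every fixed $v$,
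\[
\E\exp\big(Tv'N_i-\tfrac T2v'Q_Zv\big)=1 .
\]
The matrix $V$ is not random. Integrating over $v\sim N(0,(TV)^{-1})$ yields
\[
\E\Big[\det(I+V^{-1}Q_Z)^{-1/2}\exp\Big(\tfrac T2N_i'(V+Q_Z)^{-1}N_i\Big)\Big]=1 .
\]
Average over $i=1,\ldots,K$ and use the convexity of the exponential:
\[
\E\Big[\det(I+V^{-1}Q_Z)^{-1/2}\exp\Big(\tfrac T{2K}\tr[N'(V+Q_Z)^{-1}N]\Big)\Big]\le1 .
\]
Markov's inequality gives (C2) with the required probability. $\Box$

\medskip
This proof and that of Lemma~\ref{l_convex} also apply when $p=0$, that is, when $X_t$ is absent.

\subsection{Proof of Theorem~\ref{t_rate}}

Partition $\hat Q$ and $G$ according to $W_t=(X_t',Y_t')'$. Let $\hat\Gamma=\hat Q_{XX}^{-1}\hat Q_{XY}$ and $\hat\Omega=\hat Q_{YY}-\hat Q_{YX}\hat\Gamma$. Put $\bar\delta=\delta+\|\hat\Omega-\Omega\|$. By Lemma~\ref{l_moments}, $\bar\delta=O_p(r_T)$, and $\|\hat Q_{XX}^{-1}\|$ and $\|\hat\Gamma\|$ are $O_p(1)$. The rest of the argument is deterministic. It applies when $\bar\delta$ is small. Its constants depend only on these two norms, on $n$, $k$, $H$, and on bounds for the eigenvalues of $\Omega$.

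\textbf{Step 1: Removing the lags.} Let $\Theta\in CS(\tau)$, with matrices $G$ and $S$. Then (\ref{e_convex}) holds. Its upper left block gives $G_XG_X'\preceq\delta^2(I+\hat Q_{XX})$. So $\Lambda=G_X'\hat Q_{XX}^{-1}G_X$ has norm at most $c\delta^2$. Define $\tilde G=G_Y-\hat\Gamma'G_X$ and $\tilde S=S-\Lambda$. Taking the Schur complement of $\hat Q_{XX}$ in (C1) gives
\[
\begin{bmatrix}\hat\Omega&\tilde G\\ \tilde G'&\tilde S\end{bmatrix}\succeq0,\qquad \|\tilde S-I\|\le c\delta .
\]
Applying (\ref{e_convex}) to the vectors $v=(-a'\hat\Gamma',a')'$ gives $\|\tilde G-\cT(\Theta)\|\le c\delta$.

Use the subscript $00$ for the blocks that correspond to $y_t$ and $\eps_t$. The left side of (C3) equals $\Lambda_{00}+\tilde G_{00}'\hat\Omega_{00}^{-1}\tilde G_{00}$. Hence
\begin{equation}\label{e_R2}
\tilde G_{00}'\hat\Omega_{00}^{-1}\tilde G_{00}\succeq\tau\tilde S_{00}-(1-\tau)\Lambda_{00}.
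\end{equation}

\textbf{Step 2: Standardizing.} Let $D=\hat\Omega_{tr}^{-1}\tilde G(\tilde S_{tr}')^{-1}$. By Step~1, $\|D\|\le1$. The Cholesky factor is locally Lipschitz, and $\Omega_{tr}=\cT(C)$. So $\|D-\cT(\beta)\|\le c\bar\delta$. Because the factors are triangular, $D_{00}$ involves only the $00$ blocks, and (\ref{e_R2}) gives
\[
D_{00}'D_{00}\succeq\big(\tau-c(1-\tau)\delta^2\big)I_k .
\]
With $\Delta_T=c\bar\delta$ we obtain $\|\cT(\beta)\|\le1+\Delta_T$ and $\beta_0'\beta_0\succeq(\tau-\Delta_T)I_k$. Therefore $\Theta/(1+\Delta_T)\in F_{\tau-3\Delta_T}$.

If $\tau=1$, then $D_{00}'D_{00}\succeq I_k$. Since $\|D\|\le1$, equality holds, and the other blocks in the first block column of $D$ vanish. So $\beta$ is within $c\bar\delta$ of $(D_{00},0,\ldots,0)$, which defines a point of $F_1$. $\Box$

\subsection{Proof of Corollary~\ref{c_frontier}}

\textbf{Part (i).} Since $\cR$ is a cone, Theorem~\ref{t_rate} gives $\hat\theta(\tau)\le\bar\theta(\tau-3\Delta_T)+c\Delta_T$ with probability tending to one. The function $\bar\theta$ is nonincreasing and is constant for $\tau\le0$. It is left continuous because the sets $\cR\cap F_\tau$ are compact and nested. Being monotone, it is differentiable almost everywhere. This proves all claims but the last.

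Let $k=1$, $\tau=1$, and $\Theta\in CS(1)$. Then $\Theta$ is within $\Delta_T$ of a path $(C_hq)_{h\le H}$ with $\|q\|=1$. On such paths the restrictions are homogeneous linear inequalities in $q$, and $q$ violates them by at most $c\Delta_T$. By Hoffman's (1952) theorem, the distance to the solution set of a fixed consistent system of linear inequalities is at most a constant times the largest violation. So there is a solution within $c\Delta_T$ of $q$. Scaling it to unit length gives a point of $\cR\cap F_1$ within $c\Delta_T$ of $\Theta$.

\textbf{Part (ii).} The function $\bar\theta$ has at most countably many discontinuities. At any other $\tau<\tau^*$, choose $\tau'>\tau$ with $\bar\theta(\tau')>\bar\theta(\tau)-\eta$. Multiply a maximizer in $\cR\cap F_{\tau'}$ by a factor slightly below one. The result lies in $\cR$, satisfies condition (a) of Theorem~\ref{t_echo}, has $\Theta_0'\Sigma^{-1}\Theta_0\succ\tau I_k$, and has $\theta(\Theta)>\bar\theta(\tau)-\eta$. Apply Corollary~\ref{c_honest}. $\Box$

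\subsection{Proof of Theorem~\ref{t_mds}}

All $O_p$ terms in this proof are uniform over the class. Take $G$ and $S$ from (\ref{e_GS}). Let $Z_t=\E[W_t|\cG_{t-1}]$ and $U_t=W_t-Z_t$. The matrices $U_tE_t'-J$ and $E_tE_t'-I$ are $\cG_{t+H}$-measurable, have mean zero given $\cG_{t-1}$, and have bounded second moments. They are uncorrelated beyond lag $H$, so their averages are $O_p(T^{-1/2})$. Hence
\[
S=I+O_p(T^{-1/2}),\qquad G-J=T^{-1}\textstyle\sum_tZ_tE_t'+O_p(T^{-1/2}).
\]

Fix an element $\xi_t$ of $E_t$ that belongs to $\eps_{t+j}$. Define
\[
m_t=\sum_{u\le t}Z_u\xi_u,\qquad V_t=TI+\sum_{u\le t}Z_uZ_u',\qquad \ell_t=\log\det(V_t/T),\qquad b_t=m_t'V_t^{-1}m_t .
\]
The matrix $V_t$ is $\cG_{t-1}$-measurable, and $Z_t'V_t^{-1}Z_t=1-\det V_{t-1}/\det V_t\le\ell_t-\ell_{t-1}$. Therefore
\[
\E[b_t|\cG_{t+j-1}]\le b_{t-1}+\ell_t-\ell_{t-1}.
\]
Divide by $(1+\ell_t)^2$, which is predictable and nondecreasing, and sum over $t$:
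\[
\E\frac{b_T}{(1+\ell_T)^2}\le\E\sum_t\frac{\ell_t-\ell_{t-1}}{(1+\ell_t)^2}\le\int_0^\infty\frac{dx}{(1+x)^2}=1 .
\]
Since $T^{-1}\sum_tU_tU_t'=O_p(1)$, we have $V_T/T\preceq O_p(1)(I+\hat Q)$ and $\ell_T\le O_p(1)+\log\det(I+\hat Q)$. Summing over the $K$ elements of $E_t$ gives
\[
(G-J)(G-J)'\preceq O_p(T^{-1})\big(1+\log\det(I+\hat Q)\big)^2(I+\hat Q).
\]
As $a_T\to\infty$, (C1) and (\ref{e_convex}) hold with probability tending to one. Condition (C3) is $\cE_\tau$.

The proof of Theorem~\ref{t_rate} uses only (C1), (\ref{e_convex}), (C3), the inequality $s\le\delta$, and Lemma~\ref{l_moments}. The new rates follow from the bounds on the determinant in the proof of that lemma. $\Box$

\section{Additional Technical Lemmas}

\begin{applemma}\label{l_real}
Let $B_0,\ldots,B_H$ be real $n\times n$ matrices with $\|\cT(B)\|\le1$. There is a real orthogonal matrix $O$, with blocks $O_{11},O_{12},O_{21},O_{22}$, such that
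\[
B(z)=O_{22}+zO_{21}(I-zO_{11})^{-1}O_{12}
\]
has leading coefficients $B_0,\ldots,B_H$. Moreover, $\|B(z)\|\le1$ for $|z|<1$.
\end{applemma}

\noindent\textbf{Proof.} Write $\cT=\cT(B)$. Let $\Pi$ be the matrix that shifts blocks down by one position, and let $\iota=[I_n,0,\ldots,0]'$. Then $\Pi\cT=\cT\Pi$ and $I-\Pi\Pi'=\iota\iota'$. Put $b=\cT\iota$ and $\Lambda=(I-\cT\cT')^{1/2}$. It follows that $\Lambda\Lambda'-\Pi\Lambda\Lambda'\Pi'=\iota\iota'-bb'$. So the rows of $[\Lambda,b]$ and of $[\Pi\Lambda,\iota]$ have the same inner products, and $[\Lambda,b]=[\Pi\Lambda,\iota]\,O$ for an orthogonal $O$. That is,
\[
\Lambda=\Pi\Lambda O_{11}+\iota O_{21},\qquad b=\Pi\Lambda O_{12}+\iota O_{22}.
\]
Since $\Pi$ is nilpotent, iteration gives $b=\iota O_{22}+\sum_{j\ge0}\Pi^{j+1}\iota O_{21}O_{11}^jO_{12}$. This is the first claim.

For a complex vector $u$, let $x=(I-zO_{11})^{-1}O_{12}u$. Then $O$ maps $(zx,u)$ to $(x,B(z)u)$. Hence $\|B(z)u\|^2=\|u\|^2-(1-|z|^2)\|x\|^2$. $\Box$

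\begin{applemma}\label{l_complete}
Under the conditions of Theorem~\ref{t_echo} there is a real $n\times n$ polynomial $P(z)$, invertible for $|z|\le1$, such that $B=P^{-1}$ satisfies $\sup_{|z|\le1}\|B(z)\|<1$ and its first $k$ columns have leading coefficients $\beta_0,\ldots,\beta_H$.
\end{applemma}

\noindent\textbf{Proof.} \emph{Case (a).} Here $\|\cT(\beta)\|<1$. For $\lambda<1$ close to one, the coefficients $\lambda^{-h-1}\beta_h$ still define a contraction. Pad them with zero columns and apply Lemma~\ref{l_real}. Let $\tilde\beta(z)$ be the first $k$ columns of the resulting function. Then $\lambda\tilde\beta(\lambda z)$ has leading coefficients $\beta$, is analytic for $|z|<1/\lambda$, and has norm at most $\lambda$. A long Taylor polynomial $b(z)$ of this function has the same leading coefficients and has norm below one on the closed disk.

Next perturb $b$ to $b(z)+z^{H+1}(M_0+zM_1)$, where $(M_0,M_1)\in\mathbb R^{2nk}$. The rank at $z=0$ is $k$ by assumption. For a fixed real $z\ne0$, the pairs for which the rank at $z$ is below $k$ form a set of codimension $n-k+1\ge2$. For a fixed nonreal $z$, the map $(M_0,M_1)\mapsto M_0+zM_1$ is a bijection onto $\mathbb C^{n\times k}$, so the real codimension is $2(n-k+1)\ge4$. These sets form semialgebraic families with one and two real parameters, respectively. Their union thus has dimension below $2nk$. After an arbitrarily small perturbation, $b(z)$ has rank $k$ for all $z\in\mathbb C$, and its other properties are unchanged.

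By the Smith normal form over $\mathbb R[z]$, there is a real $n\times(n-k)$ polynomial $\Xi$ such that $\det[b,\Xi]$ is a nonzero constant. For small $\eta>0$, $B=[b,\eta\Xi]$ has norm below one on the closed disk. Its inverse is a polynomial.

\emph{Case (b).} Let $\beta^\circ$ correspond to $\Theta^\circ$. Add columns to obtain a real $n\times n$ polynomial $b(z)$ with $b(0)$ invertible, whose first $k$ columns have coefficients $\beta^\circ$. Let $\Lambda(z)$ be the Taylor polynomial of degree $H$ of $\log(b(0)^{-1}b(z))$. The function $\exp(-\Lambda(z))b(0)^{-1}$ is entire and invertible everywhere, and it agrees with $b(z)^{-1}$ up to order $H$. A long Taylor polynomial $P_0$ of it is invertible on the closed disk. Take $P=P_0/\eta$. The norm condition holds for all small $\eta$. $\Box$

\begin{applemma}\label{l_moments}
In each case of Theorem~\ref{t_rate}, $\delta$ and $\|\hat\Omega-\Omega\|$ are $O_p(r_T)$, and $\|\hat Q_{XX}^{-1}\|$ and $\|\hat\Gamma\|$ are $O_p(1)$. The eigenvalues of $\Omega$ are bounded away from zero and infinity.
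\end{applemma}

\noindent\textbf{Proof.} \textbf{Step 1: The radius.} In case (i), $\E\tr\hat Q=O(1)$. In case (ii), powers of the companion matrix grow at most polynomially, so $\E\tr\hat Q\le cT^c$. In case (iii), $\E\tr\hat Q=O(p)$. Hence $\log\det(4I+2\hat Q)$ is $O_p(1)$, $O_p(\log T)$, and $O_p(p)$, respectively. This gives $\delta=O_p(r_T)$.

The VAR satisfies Assumption~\ref{a_gauss} with $k=n$, shocks $e_t$, and responses $C$. Write $E^e_t$, $G^e$, and $S^e$ for the corresponding quantities. By the proof of Theorem~\ref{t_cover}, at an arbitrary level, and Lemma~\ref{l_convex}, these satisfy $\|S^e-I\|=O_p(T^{-1/2})$ and (\ref{e_convex}) with a radius that is $O_p(r_T)$.

\textbf{Step 2: The smallest eigenvalue for fixed $p$.} Apply the last statement with $(p,H,T)$ replaced by $(0,p-1,T-p)$. The data vector $(y_t',\ldots,y_{t+p-1}')'$ is a permutation of $X_{t+p}$. Call its sample second moment matrix $Q^\circ$. The matrix $J$ is now fixed, square, and invertible. With probability tending to one, $G^eG^{e\prime}\preceq2Q^\circ$, and for all $v$
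\[
c\|v\|\le\|J'v\|\le\big(\sqrt2+o_p(1)\big)(v'Q^\circ v)^{1/2}+o_p(1)\|v\| .
\]
So the smallest eigenvalue of $Q^\circ$ is bounded away from zero. After the permutation, $T\hat Q_{XX}\succeq(T-p)Q^\circ$.

\textbf{Step 3: The smallest eigenvalue in case (iii).} I use the frequency-domain method of Xiao and Wu (2012). Extend $y_{1-p},\ldots,y_{T-1}$ by zeros, form the lag vectors $\bar X_t$ of the extended series, and let $\bar Q=T^{-1}\sum_{t\in\mathbb Z}\bar X_t\bar X_t'$. Then $\E\bar Q\succeq\E\hat Q_{XX}\succeq I/\bar c$. Two standard facts are needed. The norm of a block Toeplitz matrix is at most the supremum of the norm of its symbol. By Bernstein's inequality, the supremum of a trigonometric polynomial of degree $p$ is at most twice its maximum on $8p$ equally spaced points.

The matrix $\bar Q-\E\bar Q$ is block Toeplitz with a symbol of degree below $p$. At a given frequency, the real and imaginary parts of each entry of the symbol are centered quadratic forms in the data. Their matrices $M$ are banded, with $\|M\|=O(p/T)$ and Frobenius norm $\|M\|_F=O((p/T)^{1/2})$. The covariance matrix of the data has norm at most $\bar c$. By the Hanson--Wright inequality (Rudelson and Vershynin, 2013), such a form exceeds $c(\|M\|_F\sqrt u+\|M\|u)$ in absolute value with probability at most $2e^{-u}$. A union bound with $u=2\log T$ gives $\|\bar Q-\E\bar Q\|=O_p((p\log T/T)^{1/2})$.

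Next, $\bar Q-\hat Q_{XX}=T^{-1}(M_1'M_1+M_2'M_2)$, where $M_1$ and $M_2$ collect the rows $\bar X_t'$ with $t\le0$ and with $t>T$. Both are block Toeplitz, and their symbols are Fourier sums of fewer than $p$ consecutive observations. At a given frequency these sums are Gaussian with variance $O(p)$. So $\|M_i\|^2=O_p(p\log T)$. Altogether $\hat Q_{XX}\succeq(1/\bar c-o_p(1))I$.

\textbf{Step 4: The regression.} By (\ref{e_var}), $Y_t=\Gamma'X_t+\cT(C)E^e_t$ for a nonrandom matrix $\Gamma$. Hence
\[
\hat\Gamma-\Gamma=\hat Q_{XX}^{-1}G_X^e\,\cT(C)',\qquad
\hat\Omega=\cT(C)\big(S^e-G_X^{e\prime}\hat Q_{XX}^{-1}G_X^e\big)\cT(C)' .
\]
In cases (i) and (ii), $\Gamma$ and $\Omega\succ0$ are fixed. In case (iii), the covariance matrix of $W_t$ has eigenvalues in $[1/\bar c,\bar c]$. So does its Schur complement $\Omega$, and $\|\Gamma\|\le\bar c^2$. By Step~1, $G_X^eG_X^{e\prime}\preceq O_p(r_T^2)(I+\hat Q_{XX})$. Together with Steps~2 and~3, this shows that $\hat\Gamma-\Gamma$ and $\hat\Omega-\Omega$ are $O_p(r_T)$. $\Box$

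\end{document}
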